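\documentclass[11pt,prd,preprint,amsfonts,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\begin{document}
\title{Reduced dynamics with Poincar\'e symmetry for arbitrary spin and particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Poincar\'e-invariant dynamical maps (quantum channels) of an open quantum system with positive energy and a unique vacuum.
The masses, spins and particle number are unrestricted, and no form is assumed for the Kraus operators.
The mass spectrum decides which conservation laws follow from the invariance.
Apart from absorption into the vacuum, a massless particle keeps all ten Poincar\'e charges and a massive particle keeps its four-momentum, whereas the mass continuum can be converted into any prescribed sector.
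For a particle of mass $m$ and spin $s$, we parametrize the maps one-to-one by matrix measures on the unitary dual of the Lorentz group.
We then prove an optimal inequality between depolarization and spreading: in the limit of a slow wave packet, removing a fraction $\epsilon$ of the polarization adds at least $(s+1)\epsilon/m^2$ to the position variance.
Finally, we find all strongly continuous invariant semigroups of such a particle, including those with unbounded generators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A quantum system that exchanges information with unobserved degrees of freedom evolves by a completely positive map \cite{Breuer2002}.
When those degrees of freedom are unknown, as in proposals for a loss of coherence caused by gravity \cite{Hawking1982,Banks1984}, symmetry is one of the few constraints available on the map.
For compact groups this constraint is weak, since an invariant map need not conserve the associated charges \cite{Marvian2014,Cirstoiu2020}.
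For the Galilei group, the invariant Markovian evolutions were described by Holevo \cite{Holevo1996}.

The Poincar\'e group was treated by Matsumura \cite{Matsumura2023}, who extended an analysis of Toro\v{s} \cite{Toros}.
Starting from an ansatz for the Kraus operators, Matsumura derived the invariant map on the vacuum and one-particle states of a spinless massive particle.
The map can decohere the particle while conserving its four-momentum, and it is unitary on one-particle states if all ten generators are conserved.
Kashiwagi and Matsumura later constructed an invariant master equation for a scalar field \cite{Kashiwagi2023} and invariant generators for particular decay and scattering processes \cite{Kashiwagi2024}; see also Refs.~\cite{Alicki1986,Diosi2022}.
These works provide models, and they leave open the classification for general systems.

In this paper, we solve the invariance condition of Ref.~\cite{Matsumura2023} for every system with positive energy and a unique vacuum.
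We work with the dilation isometry, which avoids Kraus operators of sharp momentum and the singular products they produce.
The consequences are the following.
(i) Every invariant map has a normal form in the rest frame (Theorem \ref{th:normal}).
(ii) Invariance alone implies conservation laws for single particles, and this fails on the absolutely continuous mass spectrum (Theorem \ref{th:noether}).
(iii) For a massive particle of any spin there is a one-to-one parametrization of the maps (Theorem \ref{th:spin}).
It gives an optimal bound on the spreading that accompanies depolarization, and it shows that one variance in one state decides unitarity (Theorem \ref{th:bound}).
(iv) The invariant semigroups of such a particle obey a L\'evy--Khintchine formula (Theorem \ref{th:markov}).

The group-theoretic tools are classical.
We use covariant dilations \cite{Scutaru1979}, induced representations \cite{Wigner1939,Folland}, the reduction of tensor products in the center-of-mass frame \cite{Jacob1959}, and the Howe--Moore theorem \cite{Howe1979}.
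For spin zero, Theorems \ref{th:spin} and \ref{th:markov} reduce to known descriptions of positive and negative definite kernels on hyperbolic space \cite{Godement1957,Faraut1974}.
To our recollection, the first preprint version of Ref.~\cite{Matsumura2023} also applied the ansatz to spinning and massless particles and reported unitarity under energy conservation.
The later version supersedes that conclusion for massive particles, and Theorem \ref{th:noether}(b) proves it for a massless one.

The paper is organized as follows.
Sec.~\ref{sec:2} fixes the setting.
Sec.~\ref{sec:3} gives the normal form and the conservation laws.
Sec.~\ref{sec:4} treats a massive particle with spin, Sec.~\ref{sec:5} treats its Markovian dynamics, and Sec.~\ref{sec:6} concludes.
The proofs are in the appendices.
We set $\hbar=c=1$ and use the signature $(-,+,+,+)$.
All Hilbert spaces are separable, and all representations are unitary and strongly continuous.

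\section{Quantum dynamical map and its dilation}
\label{sec:2}

In this section, we state the invariance condition and rewrite it as a condition on an isometry.
Let $L=\mathrm{SL}(2,\mathbb{C})$ and $G=\mathbb{R}^4\rtimes L$.
The system is described by a representation $U$ of $G$ on $\cH$.
We assume that the spectrum of $P^\mu$ lies in the closed forward cone, and that the translation-invariant vectors are the multiples of one $G$-invariant vacuum $|0\rangle$.
This covers Fock spaces and the vacuum representations of interacting theories.
We decompose
\begin{equation}
\cH=\cH_{\rm vac}\oplus\cH_{\rm null}\oplus\cH_+,\qquad \cH_+=\cH_{\rm s}\oplus\cH_{\rm ac}.
\end{equation}
The momentum is nonzero and lightlike on $\cH_{\rm null}$, and it is timelike on $\cH_+$.
The subspaces $\cH_{\rm s}$ and $\cH_{\rm ac}$ are the singular and absolutely continuous parts of the mass spectrum.
In a Fock space, $\cH_{\rm null}$ and $\cH_{\rm s}$ contain the one-particle states, and $\cH_{\rm ac}$ contains the states of two or more particles.

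By Ref.~\cite{Matsumura2023}, a Poincar\'e-invariant dynamical map factorizes as $\Phi_{t,t_0}=\mathcal{U}_{t,t_0}\circ\cE$.
Here $\mathcal{U}_{t,t_0}$ is the evolution generated by $P^0$, and $\cE=\cE_{t,t_0}$ is a completely positive and trace-preserving map with
\begin{equation}
U(g)\,\cE[\rho]\,U^\dagger(g)=\cE[U(g)\rho U^\dagger(g)],\qquad g\in G.
\label{eq:inv}
\end{equation}
We call such an $\cE$ an invariant map.
Equation \eqref{eq:inv} holds if and only if there are a representation $\pi$ of $G$ on an environment space $\cF$ and an isometry $V:\cH\to\cH\otimes\cF$ with
\begin{equation}
\cE[\rho]=\Tr_{\cF}[V\rho V^\dagger],\qquad VU(g)=\big(U(g)\otimes\pi(g)\big)V.
\label{eq:dil}
\end{equation}
This is the covariant dilation \cite{Scutaru1979}, which we recall in Appendix \ref{app:dil}.
It is called minimal if the vectors $(A\otimes1)V\psi$, with $A$ bounded, span a dense subspace.
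A minimal dilation exists and is unique up to unitary equivalence.

No spectrum condition is imposed on $\pi$.
We write $Q^\mu$, $\bm{\mathcal J}$ and $\bm{\mathcal K}$ for its momentum, rotation and boost generators, and $\cF_0$ for the subspace with $Q^\mu=0$.

\section{Invariant dynamical maps of a general system}
\label{sec:3}

In this section, we solve Eq.~\eqref{eq:dil} and discuss the conservation laws.
Put $n=[1,0,0,0]$ and $\ell=[1,0,0,1]$.
Their little groups are $\mathrm{SU}(2)$ and $L_0=N\rtimes\mathrm{U}(1)$, where $N\cong\mathbb{C}$ is the group of null rotations.
For a forward timelike vector $r$, let $S_r$ be the pure boost that takes $n$ to $r/\sqrt{-r^2}$.

We use the Wigner--Mackey theory in the following form \cite{Wigner1939,Folland}.
The forward timelike part of any representation of $G$ is the space of square-integrable functions $\psi:L\to\fh$ with
\begin{equation}
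\psi(\Lambda k)=D(k)^{-1}\psi(\Lambda)\quad(k\in\mathrm{SU}(2)),\qquad
(P^\mu\psi)(\Lambda)=(\Lambda n)^\mu M\psi(\Lambda),
\label{eq:ind}
\end{equation}
on which $L$ acts by left translation.
The rest space $\fh$ carries a representation $D$ of $\mathrm{SU}(2)$ and a commuting mass operator $M>0$.
The forward lightlike part is induced in the same way from a representation of $L_0$ on a space $\fn$, with momentum $\Lambda\ell$.
The bounded intertwiners between two such parts are exactly the pointwise actions of bounded operators that intertwine $(M,D)$, or $L_0$ in the lightlike case.

Let $\fh,\fn$ be these spaces for the system, and $\fh_{\cF},\fn_{\cF}$ those for the environment.
We need two further rest spaces.
\begin{itemize}
\item $\fk_1$ is the spectral subspace of $\fh\otimes\cF$ on which $R=Mn+Q$ is forward timelike.
Its mass operator is $\sqrt{-R^2}$, and rotations act by $D\otimes\pi$.
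\item $\fk_2=\mathrm{Ind}_{\mathrm{U}(1)}^{\mathrm{SU}(2)}\mathfrak{l}$, where $\mathfrak{l}$ is the fiber over $R^x=R^y=0$ of the subspace of $\fn\otimes\cF$ on which $R=\ell+Q$ is forward timelike.
Its mass operator is again $\sqrt{-R^2}$.
The fiber is defined in Appendix \ref{app:gen}, Case IV.
\end{itemize}

\begin{theorem}
\label{th:normal}
For a given $\pi$, the isometries $V$ satisfying Eq.~\eqref{eq:dil} correspond one-to-one to the triples consisting of
\begin{enumerate}
\item a $\pi$-invariant unit vector $e\in\cF$, with $V|0\rangle=|0\rangle\otimes e$;
\item an isometry $u:\fn\to(\fn\otimes\cF_0)\oplus\fn_{\cF}$ that intertwines $L_0$;
\item an isometry $(v_1,v_2,v_3):\fh\to\fk_1\oplus\fk_2\oplus\fh_{\cF}$ that intertwines the mass and the rotations.
\end{enumerate}
The components $v_1,v_2,v_3$ leave the system in $\cH_+$, $\cH_{\rm null}$ and $\cH_{\rm vac}$, respectively.
If $E_R$ is the spectral measure of $R$ on $\fk_1$, the first component acts as
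\begin{equation}
(V_1\psi)(\Lambda)=\pi(\Lambda)\int E_R(dr)\,v_1\,\psi(\Lambda S_r).
\label{eq:V1}
\end{equation}
Every invariant map arises in this way.
\end{theorem}

The condition in item 3 says only that the isometry is diagonal in the total mass and spin and is independent of the magnetic quantum number.

Conservation of a generator will mean conservation of its whole distribution.
As in Ref.~\cite{Matsumura2023}, this is expressed by the characteristic function $\chi_\rho(g)=\Tr[U(g)\rho]$.
Let $B$ be the absorption probability operator on $\cH_{\rm null}\oplus\cH_{\rm s}$, defined by $\Tr[B\rho]=\langle0|\cE[\rho]|0\rangle$ and extended by $B|0\rangle=0$.
The relation
\begin{equation}
\chi_{\cE[\rho]}(g)=\chi_\rho(g)+\Tr\big[B\,(1-U(g))\rho\big]
\label{eq:noether}
\end{equation}
states that the charges associated with $g$ change only through absorption.

\begin{theorem}
\label{th:noether}
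Every invariant map fixes the vacuum, and its operator $B$ commutes with $U$.
Moreover, the following statements hold.

(a) For every invariant map, Eq.~\eqref{eq:noether} holds for all translations $g$ and all $\rho$ supported on $\cH_{\rm vac}\oplus\cH_{\rm null}\oplus\cH_{\rm s}$.

(b) Suppose that $\cH_{\rm null}$ is a direct sum of irreducible representations, of any helicity or continuous spin.
For every invariant map, Eq.~\eqref{eq:noether} holds for all $g\in G$ and all $\rho$ supported on $\cH_{\rm vac}\oplus\cH_{\rm null}$.
If $\rho$ is a state on one irreducible massless subspace, then $\cE[\rho]=\sum_aA_a\rho A_a^\dagger+\beta|0\rangle\langle0|$, where the $A_a$ commute with $U$ and $\beta$ is independent of $\rho$.

(c) There is an invariant map with $B=0$ that conserves no rotation or boost generator on any nonzero invariant subspace of $\cH_+$.

(d) For every nonzero invariant subspace $\cH'\subset\cH$, there is an invariant map that sends all states on $\cH_{\rm ac}$ to states on $\cH'$.
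\end{theorem}

Both theorems are proved in Appendix \ref{app:gen}, and Table \ref{tab} summarizes the second.
Part (a) says that no invariant map can make a stable particle recoil or turn it into several particles.
Part (b) says that a photon cannot decohere in momentum.
If photons are the only massless species, their only possible changes are loss and a rotation or dephasing of the relative phase of the two helicities.
By part (d), in contrast, all two-particle states can be turned into one-particle states with certainty.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Initial state & Always conserved, apart from absorption\\
\hline
massless particle & $P^\mu$ and $J^{\mu\nu}$\\
singular positive mass spectrum & $P^\mu$\\
absolutely continuous mass spectrum & no generator, in general\\
\hline
\end{tabular}
\caption{Conservation laws implied by the Poincar\'e invariance.}
\label{tab}
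\end{table}

Reference \cite{Matsumura2023} asked which environments produce an invariant map.
Every invariant map comes from a total unitary that commutes with the Poincar\'e group, applied to an invariant initial state of the environment (Appendix \ref{app:dil}).
Suppose, however, that all zero-momentum vectors of the environment are Lorentz invariant, as they are when its vacuum is unique.
Then Eq.~\eqref{eq:noether} holds for all $g\in G$ on $\cH_{\rm s}$ as well (Appendix \ref{app:gen}).
In an invariant total dynamics, the momentum decoherence of a massive particle therefore requires zero-momentum states of the environment that are not Lorentz invariant.

\section{Dynamical maps for a massive particle with spin}
\label{sec:4}

In this section, we take $\cH=\cH_{\rm vac}\oplus\cH_{m,s}$, where $\cH_{m,s}$ is irreducible with mass $m>0$ and spin $s$.
We use the wave functions $\psi(\bm p)\propto E_{\bm p}^{-1/2}\psi(S_p)\in\mathbb{C}^{2s+1}$, normalized with $d^3p$.
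Let $T_{j\alpha}$, with $j=0,\dots,2s$ and $|\alpha|\le j$, be the irreducible tensor operators on $\mathbb{C}^{2s+1}$.
They are normalized by $\sum_\alpha T_{j\alpha}T^\dagger_{j\alpha}=1$ and $T_{00}=1$.

We recall the irreducible representations $\pi_\sigma$ of $L/\{\pm1\}$ \cite{Naimark}.
Their labels $\sigma=(j_0,\nu)$ form a set $\Sigma$ with three parts:
\begin{itemize}
\item $j_0=1,2,\dots$ and $\nu\in i\mathbb{R}$;
\item $j_0=0$ and $\nu\in i[0,\infty)\cup(0,1)$, which we call spherical;
\item the trivial representation $\bm 1=(0,1)$.
\end{itemize}
A nontrivial $\pi_\sigma$ contains each spin $j=j_0,j_0+1,\dots$ once, with canonical basis $|\sigma;j\alpha\rangle$.
The Casimir operators are
\begin{equation}
\bm{\mathcal J}^2-\bm{\mathcal K}^2=j_0^2+\nu^2-1,\qquad (\bm{\mathcal J}\cdot\bm{\mathcal K})^2=-j_0^2\nu^2.
\label{eq:cas}
\end{equation}
We write $\mathcal{D}^\sigma_{j'\alpha',j\alpha}(\Lambda)=\langle\sigma;j'\alpha'|\pi_\sigma(\Lambda)|\sigma;j\alpha\rangle$.
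For $j_0=0$, and with $\eta$ the rapidity of $\Lambda n$,
\begin{equation}
\mathcal{D}^\sigma_{00,00}(\Lambda)=\varphi_\nu(\eta)=\frac{\sinh\nu\eta}{\nu\sinh\eta}.
\end{equation}

A positive matrix measure is a family $\mu_{j'j}(d\sigma)$, $0\le j,j'\le2s$, whose density with respect to some sigma-finite measure on $\Sigma$ is a positive semidefinite matrix.
It is admissible if the $j$th row and column vanish wherever $\pi_\sigma$ does not contain spin $j$.
We denote the vacuum, mixed and one-particle blocks of $\rho$ by $\rho_{00}$, $\rho_{10}$, $\rho_{01}$ and $\rho_{11}$.

\begin{theorem}
\label{th:spin}
The invariant maps on $\cH_{\rm vac}\oplus\cH_{m,s}$ correspond one-to-one to the pairs of an admissible positive matrix measure $\mu$ and a number $z\in\mathbb{C}$ with
\begin{equation}
\beta:=1-\sum_j\mu_{jj}(\Sigma)\ge0,\qquad |z|^2\le\mu_{00}(\{\bm1\}).
\end{equation}
The map is
\begin{align}
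\cE[\rho]&=\rho_{00}+\beta\,\Tr[\rho_{11}]\,|0\rangle\langle0|+z\rho_{10}+z^*\rho_{01}+\cS[\rho_{11}],
\label{eq:map}\\
\cS[\rho](\bm p,\bm p')&=\sum_{j\alpha,\,j'\alpha'}C_{j'\alpha',j\alpha}(S_{p'}^{-1}S_p)\;T^\dagger_{j\alpha}\,\rho(\bm p,\bm p')\,T_{j'\alpha'},
\label{eq:S}\\
C_{j'\alpha',j\alpha}(\Lambda)&=\int\mu_{j'j}(d\sigma)\,\mathcal{D}^\sigma_{j'\alpha',j\alpha}(\Lambda).
\label{eq:C}
\end{align}
\end{theorem}

The proof is in Appendix \ref{app:spin}.
For $s=0$ we recover the map of Ref.~\cite{Matsumura2023}, whose parameters are $\gamma=z-1$ and $\delta(p,p')=C_{00,00}(S_{p'}^{-1}S_p)-|z|^2$.

For $s>0$, a new effect appears.
A change of the spin requires a component with $j\ge1$, and such a component exists only in an infinite-dimensional $\pi_\sigma$.
The environment then also records the velocity of the particle, which spreads the wave packet.

To quantify this, let $\beta=0$.
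Let $\bm S$ be the spin matrices acting on $\psi(\bm p)$, and let $\bm X=i\nabla_{\bm p}$ be the Newton--Wigner position.
Take an unpolarized state $\rho=|f\rangle\langle f|\otimes1/(2s+1)$ with finite $\langle\bm X^2\rangle$.
Let $\Delta$ be the increase of $\langle\bm X^2\rangle-\langle\bm X\rangle^2$ under $\cE$.
Since $\cE$ commutes with the free evolution, $\Delta$ is the spreading in excess of the free one.
Define
\begin{equation}
\lambda=\sum_jj(j+1)\,\mu_{jj}(\Sigma),\qquad
\kappa=\sum_j\int\mu_{jj}(d\sigma)\big[j(j+1)+1-j_0^2-\nu^2\big]\in[0,\infty].
\label{eq:kappa}
\end{equation}

\begin{theorem}
\label{th:bound}
For every invariant map with $\beta=0$,
\begin{equation}
\Delta=\frac1{3m^2}\int d^3p\,|f(\bm p)|^2\Big[\kappa\Big(2+\frac{m^2}{E_{\bm p}^2}\Big)+2\lambda\,\frac{E_{\bm p}-m}{E_{\bm p}+m}\Big].
\label{eq:Delta}
\end{equation}
If $\Delta=0$ for a single $f$, then $\cS$ is the identity.
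For $s>0$, the map multiplies $\langle\bm S\rangle$ by a state-independent factor $1-\epsilon$ with $0\le\epsilon\le(2s+1)/(s+1)$, and
\begin{equation}
\Delta\ge\frac{(s+1)\,\epsilon}{3m^2}\int d^3p\,|f(\bm p)|^2\Big[2+\frac{m^2}{E_{\bm p}^2}+4s\,\frac{E_{\bm p}-m}{E_{\bm p}+m}\Big].
\label{eq:bound}
\end{equation}
For each $s>0$ and each $\epsilon$ in this range, there is an invariant map that gives equality for all $f$.
\end{theorem}

The computation is in Appendix \ref{app:var}.
For a slow packet, the right-hand side of Eq.~\eqref{eq:bound} tends to $(s+1)\epsilon/m^2$.
In this limit, completely depolarizing an electron in a Poincar\'e-invariant way adds at least $3/2$ squared reduced Compton wavelengths to its position variance.
The theorem also strengthens the unitarity result of Ref.~\cite{Matsumura2023}.
Once absorption is excluded, the conservation of all moments of all generators is replaced by that of one variance in one state, for any spin.

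\section{Markovian dynamics}
\label{sec:5}

In this section, we consider the case where the one-particle blocks $\cS_t$, $t\ge0$, of a family of invariant maps form a strongly continuous semigroup.
We do not assume that the generator is bounded or that it has a Lindblad form.

A cocycle of a representation $\pi$ of $L$ is a continuous vector function with $b(\Lambda\Lambda')=b(\Lambda)+\pi(\Lambda)b(\Lambda')$.
For spherical $\sigma$, put $b_\sigma(\Lambda)=(\pi_\sigma(\Lambda)-1)|\sigma;00\rangle$.
The representation $\sigma_*=(1,0)$ contains no spin zero, but it is known to carry a nontrivial cocycle \cite{Delorme1977}.
Let $e^{\eta Y_i}$ be the boost of rapidity $\eta$ along the $i$th axis, and let $|\sigma;1,i\rangle$ be the Cartesian basis of the spin-one triplet.
For $k\in\mathrm{SU}(2)$, we define
\begin{equation}
\tilde b_\sigma(e^{\bm y\cdot\bm Y}k)=\int_0^1d\tau\,\pi_\sigma(e^{\tau\bm y\cdot\bm Y})\sum_iy_i|\sigma;1,i\rangle,
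\qquad b_{\sigma_*}=\sqrt{2/3}\;\tilde b_{\sigma_*}.
\label{eq:btilde}
\end{equation}
Appendix \ref{app:markov} shows that $b_{\sigma_*}$ is a cocycle with $\|b_{\sigma_*}(\Lambda)\|^2=2(\eta\coth\eta-1)$.
For $j,j'\ge1$, set
\begin{equation}
\begin{aligned}
d^\sigma_{j'\alpha',j\alpha}(\Lambda)&=\mathcal{D}^\sigma_{j'\alpha',j\alpha}(\Lambda),&
d^\sigma_{j'\alpha',00}(\Lambda)&=\langle\sigma;j'\alpha'|b_\sigma(\Lambda)\rangle,\\
d^\sigma_{00,j\alpha}(\Lambda)&=\langle b_\sigma(\Lambda^{-1})|\sigma;j\alpha\rangle,&
d^\sigma_{00,00}(\Lambda)&=-\tfrac12\|b_\sigma(\Lambda)\|^2.
\end{aligned}
\end{equation}
A L\'evy measure is a positive matrix measure $\Pi$ on $\Sigma\setminus\{\bm1\}$ with two properties.
It is admissible, except that the row and column $j=0$ are also allowed at $\sigma_*$.
It also satisfies
\begin{equation}
\sum_{j\ge1}\Pi_{jj}(\Sigma)+\int\min(1,1-\nu^2)\,\Pi_{00}(d\sigma)<\infty.
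\label{eq:levy}
\end{equation}

\begin{theorem}
\label{th:markov}
The strongly continuous semigroups of maps $\cS$ as in Theorem \ref{th:spin} correspond one-to-one to the pairs of a loss rate $\Gamma\ge0$ and a L\'evy measure $\Pi$.
The semigroup is
\begin{equation}
\cS_t[\rho](\bm p,\bm p')=e^{t\mathcal{L}(S_{p'}^{-1}S_p)}[\rho(\bm p,\bm p')],\qquad
\mathcal{L}(\Lambda)[x]=\sum_{j\alpha,\,j'\alpha'}c_{j'\alpha',j\alpha}(\Lambda)\,T^\dagger_{j\alpha}\,x\,T_{j'\alpha'},
\label{eq:gen}
\end{equation}
where, with $\Gamma'=\Gamma+\sum_{j\ge1}\Pi_{jj}(\Sigma)$,
\begin{equation}
c_{j'\alpha',j\alpha}(\Lambda)=\int\Pi_{j'j}(d\sigma)\,d^\sigma_{j'\alpha',j\alpha}(\Lambda)-\Gamma'\delta_{j0}\delta_{j'0}.
\label{eq:c}
\end{equation}
\end{theorem}

For $s=0$, put $\cosh\eta=-p\cdot p'/m^2$.
The general master equation in the interaction picture is then
\begin{equation}
\partial_t\rho(\bm p,\bm p')=-\Big[\Gamma+\Pi(\{\sigma_*\})(\eta\coth\eta-1)+\int_{j_0=0}\Pi(d\sigma)\big(1-\varphi_\nu(\eta)\big)\Big]\rho(\bm p,\bm p').
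\end{equation}
The first term is the one-particle part of the dissipator of Ref.~\cite{Kashiwagi2023}.
The second term is unbounded, and it has the dependence on rapidity known from decoherence by soft photons \cite{Breuer2001}.
For $s>0$, the off-diagonal entries of $\Pi$ describe the interference between velocity decoherence and the multipole couplings of the spin.

\section{Conclusion}
\label{sec:6}

We determined the Poincar\'e-invariant dynamical maps of all systems with positive energy and a unique vacuum.
For single particles the invariance itself implies conservation laws, up to absorption: the four-momentum of a massive particle and all ten charges of a massless one.
These restrictions disappear in the mass continuum.
For a massive particle of any spin, we gave a one-to-one parametrization of the maps and of their semigroups, and we found the optimal relation between depolarization and spatial spreading.

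The analysis has two limits.
First, we used the invariance condition of Ref.~\cite{Matsumura2023} and nothing more.
We did not impose Einstein causality or independence of the foliation (see Ref.~\cite{Diosi2022}), so our results are necessary conditions for dynamics that satisfy those requirements in addition.
Second, Theorem \ref{th:markov} concerns one massive particle.
On many-particle states, Theorem \ref{th:normal} describes each map of a semigroup, but the classification of the generators remains open.

\appendix

\section{Derivation of Eq.~\eqref{eq:dil}}
\label{app:dil}

Equation \eqref{eq:dil} clearly implies Eq.~\eqref{eq:inv}.
Conversely, a Kraus representation of $\cE$ gives an isometry $V$.
The closed span of the vectors $(A\otimes1)V\psi$ has the form $\cH\otimes\cF'$, so we may take $V$ minimal.
The inner products of these vectors are $\langle\psi',\cE^\dagger[A'^\dagger A]\psi\rangle$, which proves uniqueness.
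By Eq.~\eqref{eq:inv}, the rule
\begin{equation}
\tilde U(g)(A\otimes1)V\psi=\big(U(g)AU^\dagger(g)\otimes1\big)VU(g)\psi
\end{equation}
preserves these inner products.
It defines a strongly continuous representation.
The operator $(U^\dagger(g)\otimes1)\tilde U(g)$ commutes with every $A\otimes1$, so it equals $1\otimes\pi(g)$.
Taking $A=1$ gives Eq.~\eqref{eq:dil}.

For a minimal dilation and a fixed $g$, we also have
\begin{equation}
\chi_{\cE[\rho]}(g)=\chi_\rho(g)\ \text{for all }\rho\quad\Longleftrightarrow\quad\pi(g)=1.
\label{eq:ker}
\end{equation}
Indeed, the left-hand side means $V^\dagger(U(g)\otimes1)V=U(g)$.
Expanding the norm of the difference shows that this is equivalent to $(U(g)\otimes1)V=VU(g)$, that is, to $(1\otimes\pi(g))V=V$.
Minimality then gives $\pi(g)=1$.

To obtain a total unitary, add an invariant unit vector $e_{\rm in}$ orthogonal to $\cF$.
Define $Y(\psi\otimes e_{\rm in})=V\psi$, and $Y=0$ on $\cH\otimes\cF$.
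This is an invariant partial isometry with $Y^2=0$.
Hence $1-Y^\dagger Y-YY^\dagger+Y+Y^\dagger$ is an invariant unitary that sends $\psi\otimes e_{\rm in}$ to $V\psi$.

\section{Analysis of a general system}
\label{app:gen}

An intertwiner preserves the spectral subspaces of the total momentum.
We therefore determine the parts of $\cH\otimes\cF$ with zero, forward lightlike and forward timelike momentum.
Put $\cH_*=\cH_{\rm vac}^\perp$ and $\cF_*=\cF_0^\perp$.

\underline{\textbf{Case I, $\cH_{\rm vac}\otimes\cF$:}}
This is a copy of $\cF$.
Its three parts are described by $\cF_0$, $\fn_{\cF}$ and $\fh_{\cF}$.

\underline{\textbf{Case II, $\cH_*\otimes\cF_*$:}}
We show that $(P+Q)^2$ has purely absolutely continuous spectrum on this space.
Let $\omega_1,\omega_2$ be finite measures with the same null sets as the spectral measures of $P$ on $\cH_*$ and of $Q$ on $\cF_*$.
Neither has an atom at zero, and the null sets of $\omega_2$ are permuted by Lorentz transformations.

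For $p,q\ne0$, the function $\Lambda\mapsto(p+\Lambda q)^2=p^2+q^2+2p\cdot\Lambda q$ is real analytic on the connected group $L$.
It is not constant, because the differences $\Lambda q-\Lambda'q$ span a nonzero invariant subspace, which must be $\mathbb{R}^4$.
Its critical set is therefore Haar null, and elsewhere it is a submersion.
Thus the preimage of a Lebesgue null set $Z\subset\mathbb{R}$ is Haar null.

By Fubini's theorem, the set $\{(p,q):(p+\Lambda q)^2\in Z\}$ is $\omega_1\times\omega_2$-null for almost every $\Lambda$.
The quasi-invariance of $\omega_2$ gives the same for $\Lambda=1$.
Hence the spectral projection of $(P+Q)^2$ on $Z$ vanishes.

\underline{\textbf{Case III, $\cH_+\otimes\cF$:}}
Its vectors are functions $\Psi:L\to\fh\otimes\cF$.
Put $\Psi_1(\Lambda)=\pi(\Lambda)^{-1}\Psi(\Lambda)$.
Then $\Psi_1(\Lambda k)=(D\otimes\pi)(k)^{-1}\Psi_1(\Lambda)$, and $L$ acts on $\Psi_1$ by left translation.
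Since $\pi(\Lambda)^{-1}Q\pi(\Lambda)=\Lambda Q$, the total momentum acts at the point $\Lambda$ as $\Lambda R$, with $R=Mn+Q$.
The forward timelike part thus consists of the $\Psi_1$ with values in $\fk_1$.

Let $(\varrho(h)f)(\Lambda)=f(\Lambda h)$ on $L^2(L)$.
This is unitary because $L$ is unimodular, and so is the operator
\begin{equation}
W=\int\varrho(S_r^{-1})\otimes E_R(dr)\quad\text{on }L^2(L)\otimes\fk_1.
\end{equation}
Since $S_{kr}=kS_rk^{-1}$, the operator $W$ commutes with $\varrho(k)\otimes D(k)\otimes\pi(k)$ and preserves the condition on $\Psi_1$.
It also commutes with left translations.
On $W\Psi_1$, the momentum at $(\Lambda,r)$ is $\Lambda S_r^{-1}r=\sqrt{-r^2}\,\Lambda n$.
This is Eq.~\eqref{eq:ind} with rest space $\fk_1$.
Undoing the two transformations gives Eq.~\eqref{eq:V1}.

\underline{\textbf{Case IV, $\cH_{\rm null}\otimes\cF$:}}
The substitution $\Psi\mapsto\Psi_1$ shows that this space is induced from the representation of $L_0$ on $\fn\otimes\cF$.
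The momentum is $\Lambda R$, with $R=\ell+Q$.
In particular, $\cH_{\rm null}\otimes\cF_0$ is the lightlike representation induced from $\fn\otimes\cF_0$.

On forward timelike vectors $r$, a null rotation shifts $(r^x,r^y)$ by its parameter times $r^0-r^z>0$.
Each such $r$ is therefore the image of a unique $r_\parallel$ with $r_\parallel^x=r_\parallel^y=0$ under a unique element of $N\cong L_0/\mathrm{U}(1)$.
The spectral measure of this element is a system of imprimitivity for $L_0$.
By the imprimitivity theorem \cite{Folland}, the forward timelike subspace of $\fn\otimes\cF$ is $\mathrm{Ind}_{\mathrm{U}(1)}^{L_0}\mathfrak{l}$.
This defines the fiber $\mathfrak{l}$.
Since $r_\parallel$ is invariant under $L_0$, it defines operators $R_\parallel$ on $\mathfrak{l}$ that commute with $\mathrm{U}(1)$.

By induction in stages, the forward timelike part of $\cH_{\rm null}\otimes\cF$ is $\mathrm{Ind}_{\mathrm{U}(1)}^L\mathfrak{l}$, with momentum $\Lambda R_\parallel$.
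The operator $W$ built from $R_\parallel$ turns this momentum into $\sqrt{-R_\parallel^2}\,\Lambda n$.
A second induction in stages, through $\mathrm{SU}(2)$, gives the rest space $\fk_2$.

\underline{\textbf{Proof of Theorem \ref{th:normal}:}}
By Case II, $\cH_*\otimes\cF_*$ has no vectors with $(P+Q)^2=0$.
The zero-momentum part of $\cH\otimes\cF$ is therefore $\cH_{\rm vac}\otimes\cF_0$, and the forward lightlike part is induced from $(\fn\otimes\cF_0)\oplus\fn_{\cF}$.
By Cases I, III and IV, the forward timelike part has rest space $\fk_1\oplus\fk_2\oplus\fh_{\cF}$.
These three parts are orthogonal, and they receive $\cH_{\rm vac}$, $\cH_{\rm null}$ and $\cH_+$, respectively.
The description of intertwiners below Eq.~\eqref{eq:ind} gives the three items.

\underline{\textbf{Proof of Theorem \ref{th:noether}:}}
The vacuum is fixed by item 1 of Theorem \ref{th:normal}.

(a) The isometry $V$ preserves the singular subspace of the squared momentum.
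By Case II, its restriction to $\cH_{\rm vac}\oplus\cH_{\rm null}\oplus\cH_{\rm s}$ is a sum of two intertwiners,
\begin{equation}
V=V_{\rm sur}+V_{\rm abs},\qquad
\mathrm{Ran}\,V_{\rm sur}\subset\cH\otimes\cF_0,\qquad
\mathrm{Ran}\,V_{\rm abs}\subset\cH_{\rm vac}\otimes\cF_*.
\label{eq:split}
\end{equation}
Here $V_{\rm abs}|0\rangle=0$, and $V_{\rm sur}$ maps vectors orthogonal to the vacuum into $\cH_*\otimes\cF_0$.
Hence $B=V_{\rm abs}^\dagger V_{\rm abs}$, which commutes with $U$.
As $\cF_0\perp\cF_*$, we have
\begin{equation}
V^\dagger(U(g)\otimes1)V=V_{\rm sur}^\dagger(U(g)\otimes1)V_{\rm sur}+B.
\end{equation}
If $(1\otimes\pi(g))V_{\rm sur}=V_{\rm sur}$, the right-hand side is $(1-B)U(g)+B$, which is Eq.~\eqref{eq:noether}.
This applies to all translations.

It applies to all $g$ when $L$ acts trivially on $\cF_0$.
This proves the last claim of Sec.~\ref{sec:3} for a pure initial state of the environment.
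An invariant mixed state is a mixture of invariant vectors, because its eigenspaces with nonzero eigenvalue are finite-dimensional and $G$ has no nontrivial finite-dimensional representation.

(b) By the Howe--Moore theorem \cite{Howe1979}, the matrix elements of a representation of $L$ without invariant vectors vanish at infinity.
An $N$-invariant vector is therefore $L$-invariant.
Let $\cF_1$ be the orthogonal complement of the $L$-invariant vectors in $\cF_0$.
The spectral measure of $N\cong\mathbb{C}$ on $\cF_1$ has no atom at zero.
It is quasi-invariant under the diagonal subgroup of $L$, which acts transitively on $\mathbb{C}\setminus\{0\}$.
It is thus absolutely continuous, and by convolution so is the spectral measure of $N$ on $\fn\otimes\cF_1$.

On $\fn$, in contrast, the spectral measure of $N$ is concentrated on countably many circles, of radius zero for finite helicity.
This is a null set, so $u$ has no component in $\fn\otimes\cF_1$.
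On $\cH_{\rm null}$ we obtain $V_{\rm sur}=\sum_aA_a\otimes e_a$, where the $e_a$ are orthonormal invariant vectors and the $A_a$ commute with $U$.
The argument of (a) now applies to all $g$.
By Schur's lemma, the compression of $B$ to an irreducible subspace is a number $\beta$.

(c) Take $\pi=1\oplus\pi_\sigma$ with $\sigma$ spherical and $Q=0$.
Choose $u\,x=x\otimes e$ and $v_1x=x\otimes|\sigma;00\rangle$.
The map preserves each invariant subspace of $\cH_+$, and its minimal dilation there has the environment $\pi_\sigma$.
The kernel of $\pi_\sigma$ in $L$ is $\{\pm1\}$, so Eq.~\eqref{eq:ker} gives the claim.

(d) Let $G$ act on $L^2(G)$ by left translation.
The unitary $\Psi(g)\mapsto U(g)^{-1}\Psi(g)$ identifies $\cH'\otimes L^2(G)$ with a multiple of $L^2(G)$.
A Fourier transformation of the translation variable gives $L^2(G)=L^2(\mathbb{R}^4,d^4p)\otimes L^2(L)$, where the second factor has zero momentum.
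As in Case III, its rest space is $L^2(\mathbb{R}_+,M^3dM)\otimes L^2(L)$.
This contains every spin with Lebesgue mass spectrum of infinite multiplicity, so it contains the rest space of $\cH_{\rm ac}$.
We obtain an isometric intertwiner $\cH_{\rm ac}\to\cH'\otimes L^2(G)$.
We extend it by $\psi\mapsto\psi\otimes e$ on $\cH_{\rm ac}^\perp$, with $\cF=L^2(G)\oplus\mathbb{C}e$.

\section{Analysis of a massive particle with spin}
\label{app:spin}

We prove Theorem \ref{th:spin}.
Equation \eqref{eq:split} now holds on all of $\cH$.
Setting $Q=0$ in Eq.~\eqref{eq:V1} gives
\begin{equation}
(V_{\rm sur}\psi)(\bm p)=\pi(S_p)\,v\,\psi(\bm p),\qquad v=\sum_{j\alpha}T^\dagger_{j\alpha}\otimes e_{j\alpha},\qquad e_{j\alpha}\in\cF_0.
\label{eq:v}
\end{equation}
The operator $v$ intertwines the rotations exactly when, for each $j$, the vectors $e_{j\alpha}$ transform as a spin-$j$ multiplet.
Taking the partial trace gives Eqs.~\eqref{eq:map} and \eqref{eq:S}, with
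\begin{equation}
C_{j'\alpha',j\alpha}(\Lambda)=\langle e_{j'\alpha'},\pi(\Lambda)e_{j\alpha}\rangle,\qquad z=\langle e,e_{00}\rangle.
\label{eq:Cvec}
\end{equation}
The cross terms between $V_{\rm sur}$ and $V_{\rm abs}$ vanish because $\cF_0\perp\cF_*$.
Only $j=0$ contributes to $z$, because $e$ is invariant.

The group $L$ is of type I.
Each of its representations is therefore a direct integral $\int^\oplus\pi_\sigma\otimes1\,d\omega(\sigma)$, and intertwiners act fiberwise on the multiplicity spaces \cite{Folland}.
Only $\sigma\in\Sigma$ contribute to the $e_{j\alpha}$, since $j$ is an integer.
Each spin occurs at most once in $\pi_\sigma$, so
\begin{equation}
e_{j\alpha}=\int^\oplus|\sigma;j\alpha\rangle\otimes w_j(\sigma)\,d\omega(\sigma).
\label{eq:w}
\end{equation}
This gives Eq.~\eqref{eq:C} with $\mu_{j'j}(d\sigma)=\langle w_{j'},w_j\rangle\,d\omega$.
We have $1-\beta=v^\dagger v=\sum_j\mu_{jj}(\Sigma)$.
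The invariant part of $e_{00}$ has squared norm $\mu_{00}(\{\bm1\})$, which bounds $|z|^2$.

Conversely, let $(\mu,z)$ be given.
Take the $w_j(\sigma)\in\mathbb{C}^{2s+1}$ to be the columns of the square root of the density of $\mu$, and define $v$ by Eqs.~\eqref{eq:v} and \eqref{eq:w}.
Add $\mathbb{C}\oplus\cH_{m,s}$ to the environment, and put $V_{\rm abs}\psi=\sqrt\beta\,|0\rangle\otimes\psi$ for $\psi\in\cH_{m,s}$.
The bound on $z$ allows us to choose an invariant unit vector $e$ with $\langle e,e_{00}\rangle=z$.
This realizes the map.

For uniqueness, note that $\cE$ determines $z$.
It also determines $C$, because $C$ is continuous and covariant under rotations, and the maps $x\mapsto T^\dagger_{j\alpha}xT_{j'\alpha'}$ are linearly independent.
If two families of vectors give the same $C$, then $\pi(\Lambda)e_{j\alpha}\mapsto\pi'(\Lambda)e'_{j\alpha}$ extends to an intertwining partial isometry.
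It acts fiberwise and carries the $w_j$ isometrically to the $w_j'$.
Hence $\mu=\mu'$.

We record one consequence for Appendix \ref{app:markov}.
Suppose that $C$ is continuous, that $C_{j'\alpha',j\alpha}(\Lambda'^{-1}\Lambda)$ is a positive definite kernel in $(\Lambda,j,\alpha)$, and that $C$ transforms under $\mathrm{SU}(2)$ as in Eq.~\eqref{eq:Cvec}.
The Gelfand--Naimark--Segal (GNS) construction then writes $C$ in the form \eqref{eq:Cvec}, and hence in the form \eqref{eq:C}.

\section{Computation of the position variance}
\label{app:var}

We prove Theorem \ref{th:bound}.
Here $v^\dagger v=1$.
We regard $\xi_0=v/\sqrt{2s+1}$ as a unit vector in the Hilbert--Schmidt norm.
It is invariant under $v\mapsto(D(k)\otimes\pi(k))vD(k)^{-1}$, and this action rotates $\bm{\mathcal J}$ and $\bm{\mathcal K}$ as vectors.
By Eqs.~\eqref{eq:cas} and \eqref{eq:w}, $\xi_0$ lies in the domain of all $\mathcal K_i$ exactly when $\kappa<\infty$.
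In that case rotation invariance gives $\langle\xi_0,\mathcal J_i\xi_0\rangle=\langle\xi_0,\mathcal K_i\xi_0\rangle=0$ and
\begin{equation}
\langle\mathcal K_i\xi_0,\mathcal K_l\xi_0\rangle=\frac\kappa3\delta_{il},\qquad
\langle\mathcal J_i\xi_0,\mathcal J_l\xi_0\rangle=\frac\lambda3\delta_{il},\qquad
\langle\mathcal J_i\xi_0,\mathcal K_l\xi_0\rangle\propto\delta_{il}.
\end{equation}

The state $\cE[\rho]$ is purified by $f(\bm p)\xi(\bm p)$, where $\xi(\bm p)=\pi(S_p)\xi_0$.
Since $\langle\xi,\partial_i\xi\rangle=0$, the mean of $\bm X$ is unchanged, and
\begin{equation}
\Delta=\int d^3p\,|f|^2\sum_i\|\partial_i\xi\|^2.
\end{equation}
By rotation invariance we may take $\bm p=(0,0,m\sinh\eta)$.
In the radial direction $dp_z=E_{\bm p}\,d\eta$, so $\|\partial_z\xi\|^2=\kappa/(3E_{\bm p}^2)$.

A rotation of $\bm p$ by $d\theta$ about the $y$ axis gives $dp_x=m\sinh\eta\,d\theta$.
It conjugates $S_p$.
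If $\Omega_y$ is its Lie algebra element, then
\begin{equation}
S_p^{-1}dS_p=(S_p^{-1}\Omega_yS_p-\Omega_y)\,d\theta=\big[(\cosh\eta-1)\,\Omega_y\pm\sinh\eta\;Y_x\big]d\theta.
\end{equation}
The cross term between $\mathcal J_y$ and $\mathcal K_x$ vanishes, and therefore
\begin{equation}
\|\partial_x\xi\|^2=\|\partial_y\xi\|^2=\frac{\kappa+\lambda\tanh^2(\eta/2)}{3m^2}.
\end{equation}
With $\tanh^2(\eta/2)=(E_{\bm p}-m)/(E_{\bm p}+m)$, we obtain Eq.~\eqref{eq:Delta} for finite $\kappa$.

Next suppose only that $\Delta$ is finite, so that $f\xi$ and $f$ are both in the Sobolev space $H^1$.
For a smooth vector $\phi$, we have $f\,\partial_i\langle\phi,\xi\rangle=\langle\phi,\partial_i(f\xi)-(\partial_if)\xi\rangle$ almost everywhere.
Apply this to a countable set of $\phi$ that is dense among the smooth vectors.
At almost every $\bm p$ with $f(\bm p)\ne0$, the functionals $\phi\mapsto\partial_i\langle\phi,\xi\rangle$ are then bounded.
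The generators are essentially self-adjoint on the smooth vectors, so $\xi_0$ lies in the domain of the three generators corresponding to $S_p^{-1}\partial_iS_p$.
These span the Lie algebra together with the rotations, and hence $\kappa<\infty$.
Thus Eq.~\eqref{eq:Delta} also holds when $\kappa=\infty$.

The integrand of $\kappa$ in Eq.~\eqref{eq:kappa} equals $1-\nu^2\ge0$ for $j=0$, and it vanishes only at $\sigma=\bm1$.
For $j\ge1$ it is at least $j+1$.
This follows from $j_0\le j$ if $\nu$ is imaginary, and from $j_0=0$ and $\nu<1$ otherwise.
If $\Delta=0$, then $\kappa=0$, so $\mu$ is concentrated at $j=0$, $\sigma=\bm1$, and $\cS$ is the identity.

For $s>0$, the Wigner--Eckart theorem gives $v^\dagger(\bm S\otimes1)v=(1-\epsilon)\bm S$.
The intertwining relation reads $\bm{\mathcal J}v=v\bm S-(\bm S\otimes1)v$.
Its squared norm yields
\begin{equation}
\lambda=2s(s+1)\,\epsilon.
\end{equation}
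Since $0\le\lambda\le2s(2s+1)$, this gives the range of $\epsilon$.
Using $j\le2s$, we find
\begin{equation}
\kappa\ge\sum_{j\ge1}(j+1)\,\mu_{jj}(\Sigma)\ge\frac\lambda{2s}=(s+1)\,\epsilon,
\end{equation}
and Eq.~\eqref{eq:bound} follows.
Both inequalities become equalities if $\mu$ has weight $(s+1)\epsilon/(2s+1)$ at $j=2s$, $\sigma=(2s,0)$, and the remaining weight at $j=0$, $\sigma=\bm1$.

\section{Derivation of Eqs.~\eqref{eq:gen} and \eqref{eq:c}}
\label{app:markov}

\underline{\textbf{Step I, cocycles:}}
Let $b$ be a cocycle of $\pi=\int^\oplus\pi_\sigma\otimes1\,d\omega$ that vanishes on $\mathrm{SU}(2)$.
We claim that
\begin{equation}
b(\Lambda)=\int^\oplus b_\sigma(\Lambda)\otimes w_0(\sigma)\,d\omega(\sigma),
\label{eq:bdec}
\end{equation}
where $w_0$ vanishes unless $\sigma$ is spherical or $\sigma=\sigma_*$.

Choose a smooth, compactly supported, $\mathrm{SU}(2)$-bi-invariant function $h$ with integral one, and put $\zeta=\int h(\Lambda)b(\Lambda)d\Lambda$.
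The vector $\zeta$ is rotation invariant, so $(\pi(\Lambda)-1)\zeta$ has the form \eqref{eq:bdec}.
Moreover,
\begin{equation}
b(\Lambda)+(\pi(\Lambda)-1)\zeta=\int h(\Lambda^{-1}\Lambda')\,b(\Lambda')\,d\Lambda'-\zeta
\end{equation}
is smooth.
We may therefore assume that $b$ is smooth.

The vectors $\theta_i=\partial_\tau b(e^{\tau Y_i})|_{\tau=0}$ form a spin-one triplet, so $\theta_i=\int^\oplus|\sigma;1,i\rangle\otimes w(\sigma)\,d\omega$.
They are smooth vectors, since $\pi(\Lambda)\theta_i=\partial_\tau b(\Lambda e^{\tau Y_i})|_{\tau=0}$.
The commutator $[Y_i,Y_l]$ generates a rotation, so a second derivative gives $\mathcal K_i\theta_l=\mathcal K_l\theta_i$.
With $\mathcal J_i\theta_l=i\epsilon_{ilk}\theta_k$, this implies $\bm{\mathcal K}\cdot\bm{\mathcal J}\,\theta_l=0$.
By Eq.~\eqref{eq:cas}, $w$ is supported where $j_0\nu=0$ and $\pi_\sigma$ contains spin one.
These are the spherical $\sigma$ and $\sigma_*$.

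Integration along boosts gives $b=\int^\oplus\tilde b_\sigma\otimes w\,d\omega$, with $\tilde b_\sigma$ as in Eq.~\eqref{eq:btilde}.
For spherical $\sigma$, the vector $\mathcal K_i|\sigma;00\rangle$ is a multiple of $|\sigma;1,i\rangle$ with squared norm $(1-\nu^2)/3>0$.
Hence $\tilde b_\sigma$ is a multiple of $b_\sigma$, which proves Eq.~\eqref{eq:bdec}.

We now identify $b_{\sigma_*}$.
The smooth function
\begin{equation}
q(\Lambda)=\eta\coth\eta-1=\lim_{\nu\to1}\frac{1-\varphi_\nu(\eta)}{1-\nu}
\end{equation}
is conditionally negative definite, as a limit of such functions.
Its GNS cocycle $b$ vanishes on $\mathrm{SU}(2)$ and has the real, smooth kernel
$\langle b(\Lambda'),b(\Lambda)\rangle=q(\Lambda)+q(\Lambda')-q(\Lambda'^{-1}\Lambda)$.
In particular, $b$ is smooth.

The hyperbolic Laplacian of $q$ is constant: $(\partial_\eta^2+2\coth\eta\,\partial_\eta)q=2$.
Thus $\sum_i\mathcal K_i\theta_i$ is orthogonal to every $b(\Lambda')$, and it vanishes.
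This excludes spherical components, so $b=\tilde b_{\sigma_*}\otimes w$.
Comparing $2q\simeq2\eta^2/3$ with $\|\tilde b_{\sigma_*}\|^2\simeq\eta^2$ at small $\eta$ gives $\|w\|^2=2/3$.
Hence $b_{\sigma_*}$ is a cocycle with the above kernel.

The kernels of the spherical $b_\sigma$ are real as well, and
\begin{equation}
\|b_\sigma(\Lambda)\|^2=2\big(1-\varphi_\nu(\eta)\big)\le\min\big(4,(1-\nu^2)\eta^2/3\big).
\end{equation}
The ratio $(1-\varphi_\nu(1))/\min(1,1-\nu^2)$ is continuous and positive for $\nu^2<1$.
It has positive limits as $\nu^2\to1$ and as $\nu^2\to-\infty$, so it is bounded below.
Consequently, Eq.~\eqref{eq:bdec} defines a continuous cocycle exactly when $\int\min(1,1-\nu^2)\|w_0\|^2d\omega<\infty$.

\underline{\textbf{Step II, existence of the generator:}}
Let $C^t$ be the function \eqref{eq:C} of $\cS_t$, and put $F_t(\Lambda)[x]=\sum C^t_{j'\alpha',j\alpha}(\Lambda)T^\dagger_{j\alpha}xT_{j'\alpha'}$.
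By continuity and rotation covariance, the semigroup law gives $F_{t+t'}(\Lambda)=F_t(\Lambda)F_{t'}(\Lambda)$ for every $\Lambda$.
For a normalized $f$, with $a,a'$ running over the spin basis,
\begin{equation}
\frac1{(2s+1)^2}\sum_{a,a'}\langle f,a|\,\cS_t\big[|f,a\rangle\langle f,a'|\big]\,|f,a'\rangle
=\int d^3p\,d^3p'\,|f(\bm p)|^2|f(\bm p')|^2\,C^t_{00,00}(S_{p'}^{-1}S_p).
\end{equation}
Strong continuity makes this tend to one as $t\to0$.
The function $C^t_{00,00}$ is real and at most one.
Taking $f$ constant on large balls shows that it tends to one in $L^1_{\rm loc}$.
Its maximum is at the identity, so $C^t_{00,00}(1)\to1$.

By Raikov's theorem, weak-$*$ convergence of normalized continuous positive definite functions to a function of the same kind is locally uniform \cite{Folland}.
Hence $C^t_{00,00}\to1$ locally uniformly.
The other components tend to zero uniformly, since $\sum_{j\ge1}\mu^t_{jj}(\Sigma)\le1-C^t_{00,00}(1)$.
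On each compact subset of $L$, the family $F_t$ is thus a norm-continuous semigroup of continuous matrix functions.
It follows that $F_t=e^{t\mathcal L}$, with continuous coefficients
\begin{equation}
c_{j'\alpha',j\alpha}=\lim_{t\to0}\frac{C^t_{j'\alpha',j\alpha}-\delta_{j0}\delta_{j'0}}t.
\end{equation}

\underline{\textbf{Step III, form of the generator:}}
Consider finite linear combinations of symbols $[\Lambda,j\alpha]$ in which the coefficients with $j=0$ sum to zero.
The subtracted constant drops out on them, so $c_{j'\alpha',j\alpha}(\Lambda'^{-1}\Lambda)$ defines a positive semidefinite form.
Left translation gives a representation $\pi$ on the resulting Hilbert space.
Put $e_{j\alpha}=[1,j\alpha]$ for $j\ge1$, and $b(\Lambda)=[\Lambda,00]-[1,00]$.

The rotation covariance of $C^t$ passes to $c$.
Hence $\pi(-1)=1$, the $e_{j\alpha}$ form spin-$j$ multiplets, and $b$ is a cocycle that vanishes on $\mathrm{SU}(2)$.
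Also, $c_{j'\alpha',00}(1)=0$ for $j'\ge1$, and $c_{00,00}$ is real.
For $j,j'\ge1$ we obtain
\begin{equation}
\begin{aligned}
c_{j'\alpha',j\alpha}(\Lambda)&=\langle e_{j'\alpha'},\pi(\Lambda)e_{j\alpha}\rangle,&
c_{j'\alpha',00}(\Lambda)&=\langle e_{j'\alpha'},b(\Lambda)\rangle,\\
c_{00,j\alpha}(\Lambda)&=\langle b(\Lambda^{-1}),e_{j\alpha}\rangle,&
c_{00,00}(\Lambda)&=-\Gamma'-\tfrac12\|b(\Lambda)\|^2,
\end{aligned}
\label{eq:cvec}
\end{equation}
where $\Gamma'=-c_{00,00}(1)$.
Substituting Eqs.~\eqref{eq:w} and \eqref{eq:bdec} gives Eq.~\eqref{eq:c}, with $\Pi_{j'j}(d\sigma)=\langle w_{j'},w_j\rangle d\omega$.
Step I gives Eq.~\eqref{eq:levy}.
Differentiating $\sum_j\mu^t_{jj}(\Sigma)\le1$ at $t=0$ gives $\Gamma\ge0$.

\underline{\textbf{Step IV, converse and uniqueness:}}
Given $(\Gamma,\Pi)$, take the $w_j$ from the square root of the density of $\Pi$.
Define $e_{j\alpha}$ for $j\ge1$ and $b$ by Eqs.~\eqref{eq:w} and \eqref{eq:bdec}.
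Then Eq.~\eqref{eq:cvec} holds, and $\langle b(\Lambda'),b(\Lambda)\rangle$ is real.
Put
\begin{align}
Z(\Lambda)&=1\otimes b(\Lambda)+\sum_{j\ge1,\,\alpha}T^\dagger_{j\alpha}\otimes\pi(\Lambda)e_{j\alpha},\\
A(\Lambda)&=-\sum_{j\ge1,\,\alpha}\langle b(\Lambda),\pi(\Lambda)e_{j\alpha}\rangle\,T^\dagger_{j\alpha}-\tfrac12\big(\Gamma'+\|b(\Lambda)\|^2\big).
\end{align}
The identity $\pi(\Lambda')b(\Lambda'^{-1}\Lambda)=b(\Lambda)-b(\Lambda')$ yields
\begin{equation}
\mathcal L(\Lambda'^{-1}\Lambda)[x]=\Tr_{\cF}\big[Z(\Lambda)\,x\,Z(\Lambda')^\dagger\big]+A(\Lambda)\,x+x\,A(\Lambda')^\dagger.
\end{equation}

For finitely many $\Lambda_a$, the map $[x_{aa'}]\mapsto[\mathcal L(\Lambda_{a'}^{-1}\Lambda_a)[x_{aa'}]]$ on block matrices is therefore a completely positive map plus a term of the form $Ax+xA^\dagger$.
Its exponential is completely positive by the Trotter formula.
By Choi's criterion, the coefficients $C^t$ of $e^{t\mathcal L}$ form a positive definite kernel.
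They are continuous.
They are also rotation covariant, because $\Lambda\mapsto k'^{-1}\Lambda k$ conjugates $\mathcal L(\Lambda)$ by the map $x\mapsto D(k)xD(k')^{-1}$.
Finally, $\Tr\,e^{t\mathcal L(1)}[x]=e^{-\Gamma t}\,\Tr\,x$.

By the last paragraph of Appendix \ref{app:spin}, each $\cS_t$ is a map of Theorem \ref{th:spin}.
Dominated convergence gives $\langle\psi|\cS_t[|\psi\rangle\langle\psi|]|\psi\rangle\to1$ as $t\to0$ for every unit vector $\psi$.
Since the trace does not increase, this implies strong continuity.

The semigroup determines $c$.
By Eq.~\eqref{eq:cvec} and the reality of the kernel of $b$, the function $c$ determines $\Gamma'$ and all inner products among the vectors $\pi(\Lambda)e_{j\alpha}$ and $b(\Lambda)$.
Since $b_\sigma\ne0$, the intertwiner argument of Appendix \ref{app:spin} shows that $\Pi$ is unique, and hence so is $\Gamma$.
This completes the proof of Theorem \ref{th:markov}.

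\begin{thebibliography}{99}
\bibitem{Breuer2002} H.-P. Breuer and F. Petruccione, \emph{The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{Hawking1982} S. W. Hawking, Commun. Math. Phys. \textbf{87}, 395 (1982).
\bibitem{Banks1984} T. Banks, L. Susskind, and M. E. Peskin, Nucl. Phys. B \textbf{244}, 125 (1984).
\bibitem{Marvian2014} I. Marvian and R. W. Spekkens, Nat. Commun. \textbf{5}, 3821 (2014).
\bibitem{Cirstoiu2020} C. C\^irstoiu, K. Korzekwa, and D. Jennings, Phys. Rev. X \textbf{10}, 041035 (2020).
\bibitem{Holevo1996} A. S. Holevo, J. Math. Phys. \textbf{37}, 1812 (1996).
\bibitem{Matsumura2023} A. Matsumura, \emph{Reduced dynamics with Poincar\'e symmetry in an open quantum system}, arXiv:2301.01451.
\bibitem{Toros} M. Toro\v{s}, Ph.D. thesis, as cited in Ref.~\cite{Matsumura2023}.
\bibitem{Kashiwagi2023} K. Kashiwagi and A. Matsumura, \emph{Markovian quantum master equation with Poincar\'e symmetry}, arXiv:2312.04069.
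\bibitem{Kashiwagi2024} K. Kashiwagi and A. Matsumura, \emph{Effective description of open quantum dynamics in relativistic scattering}, arXiv:2412.08154.
\bibitem{Alicki1986} R. Alicki, M. Fannes, and A. Verbeure, J. Phys. A \textbf{19}, 919 (1986).
\bibitem{Diosi2022} L. Di\'osi, \emph{Relativistic GKLS master equation?}, arXiv:2206.05701.
\bibitem{Scutaru1979} H. Scutaru, Rep. Math. Phys. \textbf{16}, 79 (1979); M. Keyl and R. F. Werner, J. Math. Phys. \textbf{40}, 3283 (1999).
\bibitem{Wigner1939} E. P. Wigner, Ann. Math. \textbf{40}, 149 (1939).
\bibitem{Folland} G. B. Folland, \emph{A Course in Abstract Harmonic Analysis}, 2nd ed. (CRC Press, 2016), Chaps. 3, 6 and 7.
\bibitem{Jacob1959} M. Jacob and G. C. Wick, Ann. Phys. (N.Y.) \textbf{7}, 404 (1959); M. Schaaf, Lecture Notes in Physics, Vol.~5 (Springer, 1970).
\bibitem{Howe1979} R. E. Howe and C. C. Moore, J. Funct. Anal. \textbf{32}, 72 (1979).
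\bibitem{Godement1957} R. Godement, S\'eminaire Bourbaki, Expos\'e 144 (1957).
\bibitem{Faraut1974} J. Faraut and K. Harzallah, Ann. Inst. Fourier \textbf{24}(3), 171 (1974).
\bibitem{Naimark} M. A. Naimark, \emph{Linear Representations of the Lorentz Group} (Pergamon, 1964); W.-K. Tung, \emph{Group Theory in Physics} (World Scientific, 1985).
\bibitem{Delorme1977} P. Delorme, Bull. Soc. Math. France \textbf{105}, 281 (1977); A. Dhahri and U. Franz, \emph{L\'evy processes on the Lorentz-Lie algebra}, arXiv:2101.02967.
\bibitem{Breuer2001} H.-P. Breuer and F. Petruccione, Phys. Rev. A \textbf{63}, 032102 (2001); D. Carney, L. Chaurette, D. Neuenfeld, and G. W. Semenoff, Phys. Rev. Lett. \textbf{119}, 180502 (2017).
\end{thebibliography}
\end{document}
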